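\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem*{convs}{Conventions}
\newtheorem*{org}{Organization}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\Ga}{\Gamma}
\newcommand{\mch}{\mathcal{H}}
\newcommand{\chigr}{\chi_{\rm gr}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Instanton Floer homology, vertical arcs, and determinants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Li and Ye proved that the sutured instanton homology and the sutured Floer homology of a balanced sutured manifold have the same graded Euler characteristic. We give a short proof of their theorem, in which the instanton side is computed directly from a Heegaard diagram. We first show that drilling out a vertical arc preserves the Euler characteristic. Once every region of the diagram has been drilled, instanton homology has one generator for each term of the determinant of the diagram, and we show that each generator has the degree and the sign of its term.
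\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The sutured manifolds of Gabai \cite{Gab83} carry several Floer homologies. For a balanced sutured manifold $(M,\ga)$, Juh\'asz \cite{Juh06} defined $SFH(M,\ga)$ from a Heegaard diagram, and Kronheimer and Mrowka \cite{KM10b} defined $SHI(M,\ga)$ from the instanton homology of a closed 3-manifold containing $M$. The two are conjectured to be isomorphic over $\mathbb{C}$ \cite[Conjecture 7.24]{KM10b}. For knots in $S^3$, their Euler characteristics were shown to agree by Kronheimer and Mrowka \cite{KM10a} and by Lim \cite{Lim10}. The general case is due to Li and Ye, and the purpose of this paper is to give a simpler proof of it.

\begin{thm}[{\cite[Theorem 1.2]{LY23}}]\label{thm: main}
Suppose $(M,\ga)$ is a balanced sutured manifold and $S_1,\dots,S_n$ are admissible surfaces whose classes generate $H_2(M,\partial M)$. Each of $V=SHI(M,\ga)$ and $V=SFH(M,\ga)$ has a $\Z^n$-grading induced by these surfaces and a compatible relative $\Z_2$-grading, and the two polynomials
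$$\chigr(V)=\sum_{(i_1,\dots,i_n)\in\Z^n}\chi(V_{i_1,\dots,i_n})\,t_1^{i_1}\cdots t_n^{i_n}$$
agree up to a sign and a monomial factor.
\end{thm}

The gradings were constructed in \cite{Juh06,FJR11,KM10a,Li21,GL23} and are recalled below; what has to be proved is the equality. By Friedl, Juh\'asz, and Rasmussen \cite{FJR11}, the common value is a Turaev torsion. For a link complement it recovers the multi-variable Alexander polynomial.

The proof in \cite{LY23} is a comparison of two theories. It shows that certain axioms for closed 3-manifolds determine $\chigr$, by a reduction to sutured handlebodies, an induction on their sutures, and cut-and-paste arguments for the surfaces $S_i$. It then has to fit $SFH$ into this framework. This takes an excision theorem for Heegaard Floer homology, proved with Zemke's graph TQFT \cite{Zem}, and the description of $SFH$ by closures due to Lekili \cite{Lek13} and Baldwin and Sivek \cite{BS21b}. The alternative suggested in \cite{LY23} passes through the equivalence of monopole and Heegaard Floer homology.

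Our proof is a computation and uses none of these steps. From Heegaard Floer theory it takes only the generators of the chain complex and their gradings, which express $\chigr(SFH(M,\ga))$ as a determinant $\det(\mch)$ associated to a Heegaard diagram $\mch$. We find the same determinant on the instanton side in two steps.

First, we prove that removing an arc joining $R_+(\ga)$ to $R_-(\ga)$, and adding its meridian to the suture, does not change the Euler characteristic (Proposition \ref{prop: arc}). The complement of the arc has a sequence of sutures $\Ga_k$. By the surgery exact triangle, their Euler characteristics eventually form an arithmetic progression, whose common difference is the Euler characteristic of $(M,\ga)$. A bypass relates consecutive terms to the Euler characteristic of the drilled manifold, with unknown signs and grading shifts. We never compute these: the growth of the progression as $k\to\infty$ forces them.

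Second, the first step allows us to shrink the Heegaard surface to a neighborhood of the $\al$- and $\be$-curves. The manifold is then a union of balls glued along squares, one square for each intersection point. Decomposing along the squares finds the terms of $\det(\mch)$ together with their degrees. The relative signs are decided inside solid tori, where the first step applies again (Proposition \ref{prop: ribbon}).

\begin{rem}\label{rem: credit}
Several ingredients come from earlier work. The sutures $\Ga_k$ and their two exact triangles were used by Li and Ye \cite[Section 3.2]{LY22} to prove a dimension inequality. Vertical arcs are also the main tool of \cite{LY21}, which refines Theorem \ref{thm: main} using that theorem as an input. The description by balls and squares is due to Baldwin, Li, and Ye \cite[Section 3.1]{BLY23}, who showed that the instanton homology of this manifold has dimension equal to the number of Heegaard Floer generators. Theirs is the closest work to ours. That a bypass triangle is a surgery triangle is due to Baldwin and Sivek \cite[Section 4]{BS22}; see also \cite{TY26} for graded versions. What we add is the growth argument, and the determination of degrees and signs, which turn the count of \cite{BLY23} into a determinant.
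\end{rem}

\begin{rem}
Instanton theory enters Sections \ref{sec: arcs} and \ref{sec: diagrams} only through Theorem \ref{thm: gradings}, Lemma \ref{lem: handle}, Proposition \ref{prop: filling}, and Example \ref{exmp: rp3}. Hence, in the spirit of the axiomatic approach of \cite{LY23}, every graded invariant with these properties has Euler characteristic $\det(\mch)$.
\end{rem}

\begin{convs}
Manifolds are compact and oriented, and (co)homology has integer coefficients unless indicated. As in \cite{Juh06,KM10b}, a sutured manifold $(M,\ga)$ may be disconnected. It is \textbf{balanced} if $M$ has no closed component, every component of $\partial M$ contains a suture, and $\chi(R_+)=\chi(R_-)$. We put $H=H_1(M)/{\rm Tors}$, and write $\doteq$ for equality in a group ring up to a sign and a group element.

Intersections with a surface $S$ are counted positively in the direction of its positive normal. When we decompose along $S$, the copy of $S$ whose normal points out of the new manifold is added to $R_+$, and the other copy to $R_-$. A \textbf{product disk} is a properly embedded disk meeting $\ga$ twice. Attaching a \textbf{product handle} is the inverse of decomposing along a product disk.
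\end{convs}

\begin{org}
Section \ref{sec: formal} states the results on $SHI$ that we quote, and derives their consequences for Euler characteristics. Section \ref{sec: arcs} treats vertical arcs. Section \ref{sec: diagrams} computes the determinant and proves Theorem \ref{thm: main}.
\end{org}

\section{Formal properties of sutured instanton homology}\label{sec: formal}

In this section, we recall the gradings on $SHI$ and describe how the Euler characteristic behaves under product handles and Dehn fillings.

\subsection{Closures and gradings}

Suppose $(M,\ga)$ is balanced. Glue $[-1,1]\times F$ to $M$ along the sutures, where $F$ is a connected surface of large genus, and identify the two boundary components of the result. This gives a \textbf{closure}: a closed manifold $Y$ containing a surface $R$, and a curve $\omega$ which meets $R$ once. Then $SHI(M,\ga)$ is the simultaneous generalized $(2g(R)-2,2)$-eigenspace $I^\omega(Y|R)$ of $(\mu(R),\mu({\rm pt}))$ on the instanton homology $I^\omega(Y)$ with complex coefficients \cite[Section 7]{KM10b}.

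\begin{defn}[\cite{Li21,GL23}]
A properly embedded oriented surface $S\subset M$ is \textbf{admissible} if each component of $\partial S$ meets $\ga$, all intersections are transverse, and
$$w(S)=\tfrac14|S\cap\ga|-\tfrac12\chi(S)$$
is an integer. In a suitable closure, $S$ extends by strips in $[-1,1]\times F$ to a closed surface $\bar S$. We let $\gr_S$ be the operator on $SHI(M,\ga)$ that acts as $i$ on the generalized $2i$-eigenspace of $\mu(\bar S)$.
\end{defn}

Any properly embedded surface becomes admissible after finger moves of $\ga$, since each new pair of intersection points adds $1/2$ to $w(S)$.

\begin{thm}[\cite{KM10b,Li21,GL23}]\label{thm: gradings}
Suppose $(M,\ga)$ is balanced and $S$ is admissible.
\begin{enumerate}[(1)]
\item The operator $\gr_S$ is independent of the closure, and its eigenvalues are integers in $[-w(S),w(S)]$. We have $\gr_{-S}=-\gr_S$. If $S'$ is admissible and disjoint from $S$, then $\gr_{S\cup S'}=\gr_S+\gr_{S'}$.
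\item The operators $\gr_S$ commute. For any two nonzero common eigenspaces $V$ and $V'$, there is a unique $h\in H$ such that $\gr_S|_V-\gr_S|_{V'}=h\cdot S$ for all $S$.
\item If $S$ is a union of disks and decomposing along $S$ gives $(M',\ga')$, then the $w(S)$-eigenspace of $\gr_S$ is isomorphic to $SHI(M',\ga')$.
\item If $(M,\ga)$ is a product, then $SHI(M,\ga)\cong\mathbb{C}$. If $R_+$ or $R_-$ is compressible, then $SHI(M,\ga)=0$.
\end{enumerate}
\end{thm}

For (1), see \cite[Section 3]{Li21} and \cite[Section 2]{GL23}. The last assertion in (1) is the linearity of $\mu$, in a closure where $S$ and $S'$ extend disjointly. Part (2) is the canonical decomposition of \cite[Sections 4 and 5]{GL23}. Part (3) is a case of the decomposition theorem of \cite{KM10b}, in the graded form of \cite[Lemma 4.2]{Li21}. Part (4) comes from the computation for $S^1\times R$ and the adjunction inequality in \cite[Section 7]{KM10b}.

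The group $I^\omega(Y)$ has a canonical $\Z_2$-grading, for which the operators $\mu$ above are even and all cobordism maps are homogeneous \cite[Section 2.6]{KM10a}. The identifications in (1) and (3) are made of cobordism maps, their inverses, and inclusions of eigenspaces. So $SHI(M,\ga)$ has a relative $\Z_2$-grading, which the isomorphism in (3) preserves.

By (2), $SHI(M,\ga)$ is relatively graded by $H$, and we obtain $\chigr(SHI(M,\ga))\in\Z[H]/\pm H$. The polynomial in Theorem \ref{thm: main} is its image under $h\mapsto t_1^{h\cdot S_1}\cdots t_n^{h\cdot S_n}$. It will be enough to work with one variable at a time.

\begin{defn}
For $\phi\in H^1(M)$, let $\chi_\phi(M,\ga)\in\Z[t^{\pm1}]$, defined up to a unit, be the image of $\chigr(SHI(M,\ga))$ under $h\mapsto t^{\phi(h)}$. Equivalently, it is the Euler characteristic of $SHI(M,\ga)$ graded by $\gr_S$, for any admissible $S$ dual to $\phi$. We keep the notation $\phi$ for restrictions of $\phi$.
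\end{defn}

\begin{lem}\label{lem: handle}
Suppose $(M',\ga')$ is obtained from $(M,\ga)$ by attaching a product handle. Then $\chi_\phi(M',\ga')\doteq\chi_\phi(M,\ga)$ for every $\phi\in H^1(M')$.
\end{lem}

\begin{proof}
Let $D$ be the cocore of the handle. Since $w(D)=0$, we have $\gr_D=0$. So we may subtract a multiple of the dual of $D$ from $\phi$, and assume that $\phi$ is dual to an admissible surface $S\subset M$ disjoint from the handle. Regarding the handle as part of $[-1,1]\times F$ makes a closure of $(M',\ga')$ into a closure of $(M,\ga)$ \cite[Section 3.2]{BS16}, with the same surface $\bar S$.
\end{proof}

In particular, a component that is a ball with one suture may be discarded.

\subsection{Dehn fillings}

We use Floer's exact triangle in the following form, where $Z(s)$ denotes the Dehn filling of $Z$ along $s$.

\begin{thm}[\cite{Flo90,Sca15}]\label{thm: triangle}
Suppose $Z$ is a connected 3-manifold with torus boundary, and $\omega\subset Z$ is a closed curve having odd intersection with some closed surface. Suppose $s_1,s_2,s_3$ are oriented slopes with $s_1\cdot s_2=s_2\cdot s_3=s_3\cdot s_1=-1$, so that $s_1+s_2+s_3=0$. Then there is an exact triangle of 2-handle cobordism maps
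$$\cdots\to I^\omega(Z(s_1))\to I^\omega(Z(s_2))\to I^\omega(Z(s_3))\to I^\omega(Z(s_1))\to\cdots,$$
which commute with the operators $\mu$ of points and closed surfaces in $Z$.

Exactly one of the three maps is odd. Let $\delta$ span the kernel of $H_1(\partial Z;\mathbb{Q})\to H_1(Z;\mathbb{Q})$. If $s_i\cdot\delta=0$ for some $i$, the odd map is the one into $I^\omega(Z(s_i))$. Otherwise, it joins the two fillings for which $s_i\cdot\delta$ has the same sign.
\end{thm}

That the same $\omega$ can be used in all three fillings is explained in \cite[Section 2.2]{BS21a}. The parities are computed in \cite[Section 42.3]{KM07} from the mod 2 degree formula for cobordisms, which holds for instantons by \cite[Section 2.6]{KM10a}.

\begin{prop}\label{prop: filling}
Suppose $X$ is a 3-manifold with a torus boundary component $\partial_0X$, and $\ga$ is a suture on the rest of $\partial X$ such that the Dehn fillings $(X(s),\ga)$ are balanced. Suppose $\phi\in H^1(X)$ vanishes on $\partial_0X$, so that it extends uniquely over each $X(s)$. Then there are representatives $f(s)$ of $\chi_\phi(X(s),\ga)$ with the following properties.
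\begin{enumerate}[(1)]
\item If any two of $s_1,s_2,s_3$ meet once, then $\pm f(s_1)\pm f(s_2)\pm f(s_3)=0$ for some choice of signs.
\item If $(m,l)$ is a basis of $H_1(\partial_0X)$, then there are $a_0\in\Z[t^{\pm1}]$ and $a=\pm f(l)$ such that $f(m+kl)=a_0+ka$ for all large $k$.
\end{enumerate}
\end{prop}

\begin{proof}
The class $\phi$ is dual to an admissible surface $S$ disjoint from $\partial_0X$. Form a closure of $X$, leaving $\partial_0X$ untouched. The result is a manifold $Z$ containing $R$, $\omega$, and $\bar S$, such that $Z(s)$ is a closure of $(X(s),\ga)$ for every $s$. Let $f(s)$ be the Euler characteristic of $I^\omega(Z(s)|R)$, with its canonical $\Z_2$-grading and the $\Z$-grading from $\bar S$. The triangle of Theorem \ref{thm: triangle} splits over the generalized eigenspaces. Since exactly one of its maps is odd, (1) follows.

For (2), use the slopes $l$, $m+kl$, and $-m-(k+1)l$, whose cyclic order does not depend on $k$. If $l\cdot\delta=0$, the odd map is always the one into $I^\omega(Z(l))$. Otherwise, $(m+kl)\cdot\delta$ has the sign of $l\cdot\delta$ for large $k$, and the odd map joins $Z(l)$ and $Z(m+kl)$. In either case, for large $k$ the three parities are independent of $k$, and the map joining $Z(m+kl)$ and $Z(m+(k+1)l)$ is even. Hence
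$$f(m+(k+1)l)-f(m+kl)=\pm f(l),$$
with a sign independent of $k$.
\end{proof}

\begin{exmp}[{\textit{cf.} \cite[Corollary 1.4]{Sca15}}]\label{exmp: rp3}
Let $X$ be the complement of an unknot in a ball with one suture, and let $\phi=0$. Write $m$ for the meridian and $\delta$ for the Seifert longitude. In the triangle for $m$, $m+\delta$, and $-2m-\delta$, the odd map joins the first two fillings. So $f(2m+\delta)=f(m)+f(m+\delta)$. These two fillings are the same closure of the ball, and therefore $f(m)=f(m+\delta)=\pm1$. Thus, for $\mathbb{RP}^3$ with a ball removed and one suture, we have $\chi(SHI)=\pm2$.
\end{exmp}

\section{Vertical arcs}\label{sec: arcs}

In this section, we prove that drilling out a vertical arc preserves $\chi_\phi$. An arc $T$ properly embedded in $(M,\ga)$ is \textbf{vertical} if it joins $R_+$ to $R_-$. For any properly embedded arc $T$, we write $M_T$ for the complement of an open tubular neighborhood of $T$. If $T$ is vertical, we write $\ga_T$ for the union of $\ga$ and a meridian of $T$; then $(M_T,\ga_T)$ is balanced.

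\subsection{Bypasses and twists}

We need two applications of Proposition \ref{prop: filling}. The first is the Euler characteristic form of the bypass exact triangle of \cite{BS22}. We prove it directly, so that the gradings and parities need no separate discussion.

\begin{lem}\label{lem: bypass}
Suppose $\Delta\subset\partial M$ is a disk with points $p_1,\dots,p_6$ in cyclic order on its boundary, indexed mod $6$. Suppose $\ga_1,\ga_2,\ga_3$ are balanced sutures on $M$ which agree outside $\Delta$, and $\ga_i\cap\Delta$ consists of three arcs
$$p_ip_{i+3},\qquad p_{i+1}p_{i+2},\qquad p_{i+4}p_{i+5}.$$
Then for every $\phi\in H^1(M)$, suitable representatives of the three polynomials $\chi_\phi(M,\ga_i)$ add up to zero.
\end{lem}

\begin{proof}
In $T^2=\mathbb{R}^2/\Z^2$, draw the three circles through the origin of slopes $0$, $1$, and $\infty$. Remove a small disk $\Delta'$ about the origin. What is left of the circles are three disjoint arcs. They cut $T^2\setminus\Delta'$ into two hexagons, which alternate along $\partial\Delta'$. Glue $T^2\times[0,1]$ to $M$ by identifying $\Delta'\times\{1\}$ with $\Delta$, so that the arcs are $c_1,c_2,c_3$, with $c_i$ joining $p_i$ to $p_{i+3}$. Call the result $X$. Give it the suture $(\ga_1\setminus\Delta)\cup c_1\cup c_2\cup c_3$, and extend $\phi$ by zero.

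Fill $T^2\times\{0\}$ along the slope $s_i$ of $c_i$. The resulting solid torus has a meridian disk whose boundary misses $c_i$ and meets the other two arcs once each. Decomposing along this product disk turns the solid torus into a ball. So we get back $M$, with $\Delta$ replaced by a disk containing three disjoint arcs of the suture. One of them is $c_i$, so the suture is $\ga_i$. Now apply Lemma \ref{lem: handle} and Proposition \ref{prop: filling}(1).
\end{proof}

Next, suppose $J\subset(M,\ga)$ is a properly embedded arc with both endpoints on $\ga$. Let $E\subset\partial M_J$ be the annulus surrounding $J$, let $c$ be its core, and let $\tau$ be either Dehn twist along $c$. Each component of $\partial E$ meets $\ga$ twice. Let $\Ga_0$ be any suture on $M_J$ obtained by extending $\ga\cap M_J$ by two arcs that cross $E$, compatibly with $R_\pm$. Put $\Ga_k=\tau^k(\Ga_0)$. These sutures are balanced, since $\chi(R_+)$ and $\chi(R_-)$ both drop by one.

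\begin{lem}\label{lem: twist}
For every $\phi\in H^1(M)$, there are $a_0\in\Z[t^{\pm1}]$ and a representative $a$ of $\chi_\phi(M,\ga)$ such that
$$\chi_\phi(M_J,\Ga_k)\doteq a_0+ka\quad\text{for all large }k.$$
\end{lem}

\begin{proof}
Push $c$ into the interior of $M_J$ along an annulus $A$, and let $X$ be the complement of the resulting knot in $M_J$. Let $m$ be the meridian of the knot and $l$ the longitude given by $A$. Both are null-homologous in $M$, so $\phi$ vanishes on them. For a suitable orientation of $l$, twisting along $A$ identifies $(X(m+kl),\Ga_0)$ with $(M_J,\Ga_k)$.

In $X(l)$, the annulus $A$ caps off to a product disk with boundary $c$. Decomposing along it leaves $M_J$ with a 2-handle attached along $c$, and this sutured manifold is $(M,\ga)$. These identifications are the identity away from $A$, where we see a copy of $M_J$, so they respect $\phi$. Now apply Lemma \ref{lem: handle} and Proposition \ref{prop: filling}(2).
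\end{proof}

\subsection{Drilling out an arc}

For a Laurent polynomial $f$, let $\|f\|$ be the sum of the absolute values of its coefficients. This norm is unchanged by multiplication by a unit.

\begin{prop}\label{prop: arc}
Suppose $T$ is a vertical arc in a balanced sutured manifold $(M,\ga)$. Then for every $\phi\in H^1(M)$, we have
$$\chi_\phi(M_T,\ga_T)\doteq\chi_\phi(M,\ga).$$
\end{prop}

\begin{proof}
\textbf{Step 1}. We place $(M_T,\ga_T)$ in a sequence of bypass triples.

Take a parallel copy of $T$ and slide its endpoints along $R_+$ and $R_-$ onto $\ga$, keeping it disjoint from $T$. Call the resulting arc $J$. This isotopy identifies $M_T$ with $M_J$, respecting $\phi$. It carries $\ga_T$ to a suture $\Ga_\infty$ which agrees with $\ga$ outside $E$, and which meets $E$ in the core $c$ and one boundary-parallel arc at each end.

Let $\Delta\subset E$ be a neighborhood of an arc running from one boundary-parallel arc to the other and crossing $c$ once. Label the six points of $\Ga_\infty\cap\partial\Delta$ so that $p_1,p_2$ lie on the first arc, $p_4,p_5$ on the second, and $p_3,p_6$ on $c$. In the notation of Lemma \ref{lem: bypass}, $\Ga_\infty$ is $\ga_3$. Outside $\Delta$, the points $p_3$ and $p_6$ are joined by an arc going around $E$. So each of $\ga_1$ and $\ga_2$ meets $E$ in two arcs that cross it, with the following routes:
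\begin{align*}
\ga_1&:\quad p_1\to p_4\quad\text{and}\quad p_2\to p_3\to p_6\to p_5,\\
\ga_2&:\quad p_1\to p_6\to p_3\to p_4\quad\text{and}\quad p_2\to p_5.
\end{align*}
In passing from $\ga_1$ to $\ga_2$, both arcs gain one turn around $E$, in the same direction. Hence we can choose $\Ga_0$ and $\tau$ so that $\ga_1=\Ga_0$ and $\ga_2=\Ga_1$, up to isotopy. As $\tau$ preserves $\Ga_\infty$, Lemma \ref{lem: bypass} applies to $(\Ga_k,\Ga_{k+1},\Ga_\infty)$ for every $k$.

Let $a_0$ and $a$ be as in Lemma \ref{lem: twist}, and let $b$ represent $\chi_\phi(M_T,\ga_T)$. For all large $k$, we obtain units $u_k,v_k\in\Z[t^{\pm1}]$ such that $a_0+(k+1)a=v_k(a_0+ka)+u_kb$. Equivalently,
\begin{equation}\label{eq: growth}
k(1-v_k)a=u_kb-a-(1-v_k)a_0.
\end{equation}

\textbf{Step 2}. We prove the proposition when $a\neq0$.

The right side of (\ref{eq: growth}) has norm at most $\|b\|+\|a\|+2\|a_0\|$. The left side has norm at least $k$ unless $v_k=1$. So $v_k=1$ for large $k$, and then $a=u_kb$.

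\textbf{Step 3}. We show that $a=0$ implies $b=0$.

Suppose instead that $a=0$ and $b\neq0$. Then $a_0\neq0$ by (\ref{eq: growth}), and $\chi_\phi(M_J,\Ga_k)\doteq a_0$ for all large $k$. Now $T$ is still a vertical arc in $(M_J,\Ga_k)$, and Step 2 applies to it there. It gives
$$\chi_\phi\big((M_J)_T,(\Ga_k)_T\big)\doteq a_0\quad\text{for all large }k.$$
But these are exactly the sutured manifolds of Lemma \ref{lem: twist} for the arc $J$ in $(M_T,\ga_T)$. So the left side is also $b_0\pm kb'$ up to a unit, for fixed $b_0$ and $b'\doteq b$. Its norm is then unbounded, a contradiction.
\end{proof}

\section{The graded Euler characteristic from a Heegaard diagram}\label{sec: diagrams}

In this section, we prove Theorem \ref{thm: main}. We treat a special class of diagrams first, and then reduce to it by Proposition \ref{prop: arc}.

\subsection{The determinant of a diagram}

A \textbf{balanced diagram} $\mch=(\Sigma,\al,\be)$ is a surface $\Sigma$ with two families of $d$ disjoint simple closed curves, such that every component of $\Sigma\setminus\al$ and of $\Sigma\setminus\be$ meets $\partial\Sigma$. Attaching 2-handles $A_i$ along $\al_i\times\{-1\}$ and $B_j$ along $\be_j\times\{1\}$ to $\Sigma\times[-1,1]$ gives a balanced sutured manifold $(M,\ga)$, with $\ga=\partial\Sigma\times\{0\}$ and with $R_+$ on top. Every balanced sutured manifold arises in this way \cite[Section 2]{Juh06}.

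Orient the curves, assume that they are transverse, and put $P=\al\cap\be$. Let $G\subset M$ be the bipartite graph with a vertex at the center of each 2-handle, and with an edge $e_p$ from $B_j$ down to $A_i$ through each $p\in\al_i\cap\be_j$. A \textbf{generator} is a subset $x\subset P$ with exactly one point on each curve, that is, a perfect matching of $G$. Let $\sgn(x)$ be the sign of the corresponding permutation times the product of the local intersection signs. Put $e_x=\sum_{p\in x}e_p$. For generators $x$ and $y$, the chain $e_x-e_y$ is a cycle. Fixing a generator $x_0$, define
\begin{equation}\label{eq: det}
\det(\mch)=\sum_x\sgn(x)\,[e_x-e_{x_0}]\in\Z[H]/\pm H.
\end{equation}
This is zero if there are no generators. Sending $H$ to $1$ gives the determinant of the matrix $(\al_i\cdot\be_j)$, which presents $H_1(M,R_-)$.

For an admissible diagram in the sense of \cite[Section 3]{Juh06}, the generators are a basis of the chain complex computing $SFH(M,\ga)$. The $\Z_2$-grading of $x$ is given by $\sgn(x)$ \cite{FJR11}. The relative $H$-grading comes from spin$^c$ structures, and the degrees of $x$ and $y$ differ by $[e_x-e_y]$ \cite[Lemma 4.7]{Juh06}. Pairing with $S_1,\dots,S_n$ gives the $\Z^n$-grading. Therefore
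\begin{equation}\label{eq: sfh}
\chigr(SFH(M,\ga))\doteq\det(\mch).
\end{equation}

\begin{rem}\label{rem: convention}
The direction of the $H$-grading is a convention, and it has to be the same in both theories. We use the direction for which decomposing along a surface picks out the top grading, as in Theorem \ref{thm: gradings}(3). Remark \ref{rem: check} checks that our orientation of the edges has this property for $SFH$.
\end{rem}

\subsection{Ribbon diagrams}

We call $\mch$ a \textbf{ribbon diagram} if $\Sigma$ is a regular neighborhood of $\al\cup\be$. Throughout this subsection, $\mch$ is a ribbon diagram with at least one generator.

\begin{prop}\label{prop: ribbon}
For such a diagram, we have $\chigr(SHI(M,\ga))\doteq\det(\mch)$.
\end{prop}

We begin with the description of $(M,\ga)$ from \cite[Section 3.1]{BLY23}. Regard each 2-handle as a ball $D^2\times[0,1]$, with two \textbf{ends} $D^2\times\{0,1\}$ and a \textbf{side} $\partial D^2\times[0,1]$. The side is identified with an annular neighborhood of the corresponding curve. These annuli cover $\Sigma$ and overlap in one square $Q_p$ for each $p\in P$. Hence $M$ is the union of the balls $A_i$ and $B_j$, glued along the squares, and it retracts onto $G$. The ends of $A_i$ lie in $R_-$, and the exposed part of its side lies in $R_+$. For $B_j$ the signs are reversed. Each $Q_p$ is a properly embedded disk meeting $\ga$ in its four corners. We orient it so that $e_p\cdot Q_p=1$.

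Decomposing along $Q_p$ gives each of the two copies of the square the sign of the ends of its ball. We say that the square is \textbf{selected}. Decomposing along $-Q_p$ gives each copy the sign of the side, and we say that the square is \textbf{deleted}. For disjoint subsets $P_+,P_-\subset P$, let $M(P_+,P_-)$ be the sutured manifold obtained by selecting the squares in $P_+$ and deleting those in $P_-$.

The disk $Q_p$ is not admissible, but the union $2Q_p$ of two parallel copies is, with $w(2Q_p)=1$. Write $\gr_p=\gr_{2Q_p}$. Its eigenvalues lie in $\{-1,0,1\}$. The surface
$$S=\bigcup_{p\in P_+}2Q_p\ \cup\bigcup_{p\in P_-}(-2Q_p)$$
has $w(S)=|P_+|+|P_-|$. Decomposing along it gives $M(P_+,P_-)$, together with a ball with one suture between each pair of parallel disks. So Theorem \ref{thm: gradings}(1) and (3) give
\begin{equation}\label{eq: face}
\{v\in SHI(M,\ga)\mid \gr_pv=\pm v\text{ for all }p\in P_\pm\}\cong SHI(M(P_+,P_-)),
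\end{equation}
preserving the relative $\Z_2$-grading. For any subset $x\subset P$, let $V_x$ be the left side of (\ref{eq: face}) for $P_+=x$ and $P_-=P\setminus x$.

\begin{lem}\label{lem: degrees}
The space $SHI(M,\ga)$ is the direct sum of the $V_x$ over the generators $x$. Each of these is one-dimensional, and the $H$-degrees of $V_x$ and $V_y$ differ by $[e_x-e_y]$.
\end{lem}

\begin{proof}
For any $x\subset P$, the manifold $M(x,P\setminus x)$ is a disjoint union of balls. Consider a ball with $r$ selected squares. Each of them is a band joining the two ends, so the ball has two sutures if $r=0$, and $r$ sutures otherwise. A ball with more than one suture has compressible $R_+$ or $R_-$. By Theorem \ref{thm: gradings}(4), $V_x$ is one-dimensional if $x$ is a generator, and zero otherwise.

By Theorem \ref{thm: gradings}(2), any two eigenvalues of $\gr_p$ differ by an integer of the form $h\cdot 2Q_p$, which is even. Since a generator exists, $1$ or $-1$ is an eigenvalue, so $0$ is not. Thus the $V_x$ span $SHI(M,\ga)$.

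Finally, $\gr_p|_{V_x}-\gr_p|_{V_y}=(e_x-e_y)\cdot 2Q_p$ for every $p$. A class in $H_1(M)=H_1(G)$ is determined by its intersection numbers with the squares, so the degrees differ by $[e_x-e_y]$.
\end{proof}

\begin{lem}\label{lem: signs}
For generators $x$ and $y$, the spaces $V_x$ and $V_y$ have the same $\Z_2$-grading if and only if $\sgn(x)=\sgn(y)$.
\end{lem}

\begin{proof}
The edges belonging to exactly one of $x$ and $y$ form disjoint cycles in $G$. Switching along these cycles one at a time leads from $x$ to $y$ through generators. So we may assume that there is a single cycle $C$.

Take $P_+=x\cap y$ and $P_-=P\setminus(x\cup y)$. The only generators containing $P_+$ and disjoint from $P_-$ are $x$ and $y$, so the left side of (\ref{eq: face}) is $V_x\oplus V_y$. In $M(P_+,P_-)$, a ball that is not on $C$ is a component with one suture, and we discard it. The balls on $C$ form a sutured solid torus $(U,\nu)$, and
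$$\chi(V_x\oplus V_y)=\pm\chi(SHI(U,\nu)).$$
These balls have no selected squares, and a deleted square just becomes part of a side. Hence $(U,\nu)$ comes from the ribbon diagram that keeps only the curves and intersection points on $C$. The intersection matrix of that diagram presents $H_1(U,R_-)$, and has determinant $\pm(\sgn(x)+\sgn(y))$.

Each ball on $C$ contains two pieces of $R_-$, either its two ends or two rectangles in its side. Each piece runs from one of the two remaining squares to the other. So $R_-$ is a thickening of a double cover of $C$, and there are two cases. In each case we attach a 2-handle to $U$ along one suture and erase that suture. Then $(U,\nu)$ is the complement of the cocore, which is a vertical arc, and we can apply Proposition \ref{prop: arc} with $\phi=0$.

\textbf{Case 1}. The cover is trivial. Then $R_-$ consists of two longitudinal annuli, so $H_1(U,R_-)\cong\Z$ and $\sgn(x)=-\sgn(y)$. There are four longitudinal sutures, and attaching the 2-handle gives a ball with three sutures. Its $SHI$ vanishes, so $\chi(V_x\oplus V_y)=0$.

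\textbf{Case 2}. The cover is connected. Then $R_-$ is an annulus winding twice around $U$, so $H_1(U,R_-)\cong\Z_2$ and $\sgn(x)=\sgn(y)$. There are two sutures, and attaching the 2-handle gives $\mathbb{RP}^3$ with a ball removed and one suture. By Example \ref{exmp: rp3}, $\chi(V_x\oplus V_y)=\pm2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop: ribbon}]
By Lemmas \ref{lem: degrees} and \ref{lem: signs}, the summand $V_x$ contributes the term of $x$ in (\ref{eq: det}), up to a unit that does not depend on $x$.
\end{proof}

\begin{rem}\label{rem: check}
Decomposing along a surface picks out one extreme grading of $SFH$ \cite[Theorem 1.3]{Juh08}, and a single example shows which one. Take a ribbon diagram with $d=1$ and $P=\{p,q,r\}$. Its three generators have different degrees, so the differential vanishes. With our orientation of the edges, $SFH$ has rank one in the top grading of $Q_p\cup(-Q_q)\cup(-Q_r)$ and rank two in the bottom grading. Decomposing along this surface gives a product, which has rank one. So it picks out the top grading, as stated in Remark \ref{rem: convention}.
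\end{rem}

\subsection{General balanced sutured manifolds}

\begin{proof}[Proof of Theorem \ref{thm: main}]
Joining components of $M$ by product handles changes neither homology, so we assume that $M$ is connected. Choose a diagram $\mch=(\Sigma,\al,\be)$ for which (\ref{eq: sfh}) holds. We must show that
\begin{equation}\label{eq: goal}
\chigr(SHI(M,\ga))\doteq\det(\mch).
\end{equation}
If $d=0$, then $M$ is a product and both sides are $1$. Suppose $d>0$. A finger move creates pairs of intersection points whose contributions to (\ref{eq: det}) cancel. As $\Sigma$ is connected, we may therefore assume that $\al_i$ meets $\be_i$ for every $i$, so that a generator exists.

Let $\Sigma_0\subset\Sigma$ be a regular neighborhood of $\al\cup\be$. Let $(M_0,\ga_0)$ be the sutured manifold of the ribbon diagram $(\Sigma_0,\al,\be)$, so that $G\subset M_0\subset M$. The surface $\Sigma$ is obtained from $\Sigma_0$ by attaching bands and then disks. Each intermediate surface gives a balanced diagram, since a component of the complement of $\al$ or $\be$ missing its boundary would be such a component in $\Sigma$. Attaching a band to the surface attaches a product handle to the 3-manifold. Attaching a disk fills in a vertical arc, namely the center of the disk times $[-1,1]$. Let $\phi\in H^1(M)$, and write $\phi_*$ for the map $h\mapsto t^{\phi(h)}$. Lemma \ref{lem: handle}, Proposition \ref{prop: arc}, and Proposition \ref{prop: ribbon} give
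\begin{equation}\label{eq: phi}
\phi_*\chigr(SHI(M,\ga))=\chi_\phi(M,\ga)\doteq\chi_\phi(M_0,\ga_0)\doteq\phi_*\det(\mch).
\end{equation}

It remains to choose $\phi$ generically. Let $K,L\subset H$ be the supports of representatives of the two sides of (\ref{eq: goal}). Since $H$ is free abelian, some $\phi$ is injective on the finite set $K\cup L\cup(K-L)$, where $K-L$ is the set of differences. Then (\ref{eq: phi}) gives a bijection $\sigma:K\to L$ that matches coefficients up to one common sign, and for which $\phi(h-\sigma(h))$ is constant. By injectivity, $h-\sigma(h)$ is constant. This proves (\ref{eq: goal}), and the theorem follows from (\ref{eq: sfh}).
\end{proof}

\end{document}
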